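# A short proof of the Heidersdorf–Weissauer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidersdorf and Weissauer proved that the Duflo–Serganova functor sends a simple $GL(n|n)$-module to a direct sum of simple modules, one for each maximal cup of its cup diagram. We give a short proof, valid for $GL(m|n)$, which also yields the parities and the $\mathbb Z$-grading. All multiplicities are read off from one-dimensional modules. Semisimplicity holds because distant translation functors commute on the Grothendieck group.

## 1. Introduction

**Previous proofs.** The theorem is [HW, Theorem 16.1]. The original proof treats ground states using mixed tensors, and then runs two inductive algorithms on modules of Loewy length three, whose structure comes from Khovanov's arc algebra. The $\mathbb Z$-grading needs a further induction [HW, §§21–24].

The simplest method I know of in the literature is that of Gorelik and Heidersdorf [GH], developed for $\mathfrak{osp}(m|2n)$. See also Entova-Aizenbud and Serganova [ES] for $\mathfrak p(n)$, and the survey [GHSS, §12]. It has four parts:

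1. Reduce to principal blocks, using stable weights and block equivalences that commute with $DS$.
2. Lower the rank by a recursion for multiplicities, obtained from translation functors.
3. Compute the case of defect one.
4. Deduce semisimplicity from a separate theorem, that the $\mathrm{Ext}^1$-graph is bipartite.

Gorelik [G] obtains the last part from a description of the extensions between simple modules.

**What is new.** The statement is known; the contribution is the proof. From [ES, GH] we keep the idea of transporting a single multiplicity along translation functors, which is identity (2) below. Two observations replace the rest.

* Identity (2) can be used in both directions, and then it connects *all* dominant weights of a fixed group, across all blocks and atypicalities. So it suffices to apply $DS$ to powers of the Berezinian. We need no block equivalence, no induction on the rank and no sign function.
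* Two constituents of $DS(L)$ differ in two disjoint intervals. Translation functors supported in these intervals commute on the Grothendieck group, and adjunction then splits any extension. We need no prior knowledge of $\mathrm{Ext}$ groups.

The proof is in §4. It uses one elementary lemma on diagrams and some standard properties of translation functors, both in §3. To show that nothing is hidden in the latter, §5 derives them from the definition of Kac modules and Pieri's rule. No result of [HW], of Kazhdan–Lusztig theory or of arc algebras is used.

## 2. The theorem

The ground field is algebraically closed of characteristic zero. Let $\mathfrak g=\mathfrak{gl}(m|n)$, with matrix units $e_{rs}$ and natural module $V$. Let $\mathcal R_{m|n}$ be the category of finite-dimensional $GL(m|n)$-modules in which vectors of weight $\lambda$ have parity $\lambda_{m+1}+\dots+\lambda_{m+n}$, with even morphisms. Its simple objects $L(\lambda)$ are indexed by the dominant weights. Every simple $GL(m|n)$-module is some $L(\lambda)$ or its parity shift $\Pi L(\lambda)$.

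**Diagrams** (see [BS]). A dominant weight $\lambda$ is encoded by the sets
$$A=\{\lambda_r-r+1: 1\le r\le m\},\qquad B=\{s-m-\lambda_{m+s}:1\le s\le n\}.$$
These are arbitrary subsets of $\mathbb Z$ with $m$ and $n$ elements. Label a vertex of $\mathbb Z$ by $\vee$ if it lies in both sets, by $\times$ if it lies only in $A$, by $\circ$ if it lies only in $B$, and by $\wedge$ otherwise. We identify $\lambda$ with this *diagram of size $(m|n)$*. Its *core* is the arrangement of the symbols $\times$ and $\circ$. Diagrams of different sizes can have the same core.

Read $\vee$ as an opening bracket and $\wedge$ as a closing bracket, ignoring the core. Matched pairs are *cups*, and unmatched $\wedge$'s are *rays*. A cup is *maximal* if it lies inside no other cup. The intervals spanned by the maximal cups are the sectors of [HW].

**The functor.** Let $m,n\ge1$ and $x=e_{m,m+1}$. Then $x$ commutes with the subalgebra $\mathfrak g'\cong\mathfrak{gl}(m-1|n-1)$ spanned by the $e_{rs}$ with $r,s\notin\{m,m+1\}$. Hence $DS(M)=\ker x/\operatorname{im}x$ is a $\mathfrak g'$-module.

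Give degree $\ell$ to the $(-\ell)$-eigenspace of $e_{m+1,m+1}$, so that $x$ has degree one. For $M\in\mathcal R_{m|n}$, the decomposition by degree has the form
$$DS(M)=\bigoplus_{\ell\in\mathbb Z}\Pi^\ell H^\ell(M),\qquad H^\ell(M)\in\mathcal R_{m-1|n-1}.$$

**Theorem 1.** *Let $[p_1,q_1],\dots,[p_c,q_c]$ be the maximal cups of $\lambda$, from left to right. Let $\lambda^j$ be obtained by deleting the $j$-th one, that is, by changing the $\vee$ at $p_j$ to $\wedge$. Put*
$$\delta_j=p_j+m-1-\#\{\text{vertices left of }p_j\text{ that are not rays}\}.$$
*Then $H^\ell(L(\lambda))\cong\bigoplus_{j:\,\delta_j=\ell}L(\lambda^j)$. In particular*
$$DS(L(\lambda))\cong\bigoplus_{j=1}^c\Pi^{\delta_j}L(\lambda^j)$$
*is semisimple and multiplicity free.*

**Comparison with [HW].** There $m=n$, and the parity shift is said to occur exactly when certain signs $\varepsilon(\lambda)$ and $\varepsilon(\lambda^j)$ differ. We check that this is the same rule.

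For a vertex $y$ put $\bar y=y-\#\{\text{core symbols left of }y\}$. Suppose $\lambda$ has its $\vee$'s at $y_1>\dots>y_d$. In [HW, §15] one deletes the core and twists by $Ber^{n-d}$. This gives the maximally atypical $GL(d|d)$-weight whose first $d$ entries are $\bar y_r+r-1+n-d$. By definition $\varepsilon(\lambda)=(-1)^{e(\lambda)}$, where
$$e(\lambda)=\sum_r\bar y_r+\binom d2+d(n-d)$$
is the sum of these entries. Passing to $\lambda^j$ lowers both $d$ and $n$ by one, so $e(\lambda)-e(\lambda^j)=\bar p_j+n-1$. This exceeds $\delta_j$ by twice the number of cups left of $p_j$. Hence $(-1)^{\delta_j}=\varepsilon(\lambda)\varepsilon(\lambda^j)$, and Theorem 1 contains [HW, Theorem 16.1].

Moreover $\delta_1=\bar p_1+n-1$, and $\delta_{j+1}-\delta_j$ is the number of rays between consecutive sectors. So Theorem 1 also gives the grading of [HW, §§23–24].

## 3. Moves and translation functors

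Put $\sigma_r=1$ for $r\le m$ and $\sigma_r=-1$ for $r>m$. Let $\Omega=\sum_{r,s}\sigma_s\,e_{rs}\otimes e_{sr}$. For $i\in\mathbb Z$ define:

* $F_iM$, the generalized $i$-eigenspace of $\Omega$ on $M\otimes V$;
* $E_iM$, the generalized $(n-m-i)$-eigenspace of $\Omega$ on $M\otimes V^*$.

We use the same notation for $\mathfrak g'$.

A *move* consists of an integer $i$ and one of the following six rules for relabelling the vertices $i,i+1$. The symbol $\bullet$ stands for a label $\vee$ or $\wedge$, which is carried along unchanged. Each move has an associated functor.

| functor | slides | contraction |
|---|---|---|
| $F_i$ | ${\times}{\bullet}\to{\bullet}{\times}$ and ${\bullet}{\circ}\to{\circ}{\bullet}$ | ${\vee}{\wedge}\to{\circ}{\times}$ |
| $E_i$ | ${\bullet}{\times}\to{\times}{\bullet}$ and ${\circ}{\bullet}\to{\bullet}{\circ}$ | ${\vee}{\wedge}\to{\times}{\circ}$ |

A *chain* $t$ is a composite of moves, and its functor $T$ is the corresponding composite of functors. A chain is a partially defined, injective, size-preserving map on diagrams. If it is defined on two diagrams with the same core, then their images have the same core.

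**Proposition 2** (standard; proved in §5).

(a) *$E_i$ and $F_i$ are exact and biadjoint. If $|i-j|\ge2$, they commute with $E_j$ and $F_j$ on the Grothendieck group.*

(b) *$H^\ell$ commutes with $E_i$ and $F_i$. Every composition factor of $H^\ell(L(\lambda))$ has the same core as $\lambda$.*

(c) *Let $t$ be a chain that is defined on some diagram with the same core as $\lambda$. Then $TL(\lambda)\cong L(t\lambda)$ if $t\lambda$ is defined, and $TL(\lambda)=0$ otherwise.*

Let $\mu$ have size $(m-1|n-1)$. Number its rays $\dots<\rho_k<\rho_{k+1}<\cdots$ so that $\rho_k=k-m+1$ for $k\ll0$. Equivalently, for all $k$,
$$k=\rho_k+m-1-\#\{\text{vertices left of }\rho_k\text{ that are not rays}\}.$$
Let $\mu[k]$ be the diagram of size $(m|n)$ obtained by changing the label at $\rho_k$ to $\vee$. This creates the maximal cup $[\rho_k,\rho_{k+1}]$ and keeps the other cups. Conversely, deleting a maximal cup turns its two ends into rays and keeps the other cups. Therefore
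$$\lambda=\mu[k]\iff \mu=\lambda^j\text{ and }k=\delta_j\text{ for some }j.\tag{1}$$

**Lemma 3.** *Let $\mu$ have size $(m-1|n-1)$.*

(a) *If $t\mu$ is defined, then $t(\mu[k])$ is defined and equals $(t\mu)[k]$.*

(b) *For each cup $[p,q]$ of $\mu$ there is a chain, defined on $\mu$ and involving only vertices in $[p,q]$, that removes every $\vee$ from $[p,q]$. In particular, some chain takes $\mu$ to a diagram with no $\vee$.*

(c) *Any two diagrams of this size are connected by moves and inverses of moves.*

*Proof.* (a) A move either preserves the word formed by the $\vee$'s and $\wedge$'s, or deletes an adjacent matched pair from it. So it induces an order-preserving bijection on rays. This bijection is the identity far to the left, so it preserves the numbering. Hence relabelling the $k$-th ray commutes with the move.

(b) Take an innermost cup in $[p,q]$. Only core symbols lie between its ends. Slide its $\vee$ next to its $\wedge$ and contract. Repeat.

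(c) By (b) we may assume that neither diagram contains a $\vee$. They then differ by finitely many swaps of adjacent distinct labels from $\{\times,\circ,\wedge\}$. A swap involving $\wedge$ is a slide. The remaining swap is achieved by
$${\times}{\circ}\ \longleftarrow\ {\vee}{\wedge}\ \longrightarrow\ {\circ}{\times}.\qquad\square$$

## 4. Proof of Theorem 1

Put $d_\ell(\lambda,\mu)=[H^\ell(L(\lambda)):L(\mu)]$. By Proposition 2(b), this vanishes unless $\lambda$ and $\mu$ have the same core.

Suppose they do, and let $t$ be a chain defined on $\mu$. The exact functor $T$ sends each composition factor $L(\kappa)$ of $H^\ell(L(\lambda))$ to $L(t\kappa)$ or to zero, according as $t\kappa$ is defined or not. Since $t$ is injective,
$$d_\ell(\lambda,\mu)=[TH^\ell(L(\lambda)):L(t\mu)]=[H^\ell(TL(\lambda)):L(t\mu)].$$
Thus
$$d_\ell(\lambda,\mu)=\begin{cases}d_\ell(t\lambda,t\mu)&\text{if }t\lambda\text{ is defined},\\0&\text{otherwise.}\end{cases}\tag{2}$$

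**Step 1. If $d_\ell(\lambda,\mu)\ne0$, then $\lambda=\mu[k]$ for some $k$.**

Choose $t$ such that $t\mu$ has no $\vee$. By (2), $t\lambda$ is defined. It has size $(m|n)$ and the same core as $t\mu$, so it has exactly one $\vee$. Every $\wedge$ of $t\mu$ is a ray, so $t\lambda=(t\mu)[k]=t(\mu[k])$ for some $k$. Since $t$ is injective, $\lambda=\mu[k]$.

**Step 2. The number $d_\ell(\mu[k],\mu)$ is $1$ if $\ell=k$, and $0$ otherwise.**

Fix $k$ and $\ell$. By (2) and Lemma 3(a), this number does not change when a move is applied to $\mu$. By Lemma 3(c), it does not depend on $\mu$ at all.

So take $L(\mu)$ to be the $k$-th power of the Berezinian of $\mathfrak g'$, of weight $(k,\dots,k\,|-k,\dots,-k)$. Its sets are
$$A=\{k-m+2,\dots,k\},\qquad B=\{k-m+2,\dots,k-m+n\}.$$
Hence $\rho_k=k-m+1$, and $L(\mu[k])$ is the $k$-th power of the Berezinian of $\mathfrak g$. This module is one-dimensional, lies in degree $k$, and has $\mathfrak g'$-weight $\mu$. The claim follows.

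By Steps 1 and 2 and (1), the composition factors of $H^\ell(L(\lambda))$ are the $L(\lambda^j)$ with $\delta_j=\ell$, each occurring once. It remains to show that distinct factors have no extensions.

**Step 3. If $\mu=\lambda^j$ and $\nu=\lambda^h$ with $j\ne h$, then every extension**
$$0\to L(\nu)\to N\xrightarrow{\ \pi\ }L(\mu)\to0$$
**splits.**

The interval $I=[p_j,q_j]$ is a cup of $\nu$, and the disjoint interval $J=[p_h,q_h]$ is a cup of $\mu$. By Lemma 3(b), choose a chain $s$ inside $I$ that removes all $\vee$'s of $\nu$ from $I$. Likewise choose a chain $t$ inside $J$ that removes all $\vee$'s of $\mu$ from $J$. Let $S$ and $T$ be their functors.

Since $\mu$ has fewer $\vee$'s in $I$ than $s$ has contractions, $s\mu$ is undefined. Similarly $t\nu$ is undefined. Proposition 2(c) gives
$$SL(\nu)\ne0,\quad SL(\mu)=0,\qquad TL(\mu)\ne0,\quad TL(\nu)=0.$$

In particular $T\pi$ is an isomorphism. Let $T^\dagger$ be the adjoint of $T$, and put $Q=T^\dagger TL(\mu)$. Under adjunction, $(T\pi)^{-1}$ corresponds to a map $f:Q\to N$. The composite $\pi f$ corresponds to the identity of $TL(\mu)$. So $\pi f$ is nonzero, and hence surjective.

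As $I$ and $J$ are disjoint, the indices occurring in $S$ differ by at least two from those occurring in $T$ and $T^\dagger$. By Proposition 2(a),
$$[SQ]=[T^\dagger TSL(\mu)]=0$$
in the Grothendieck group. Since $SL(\nu)\neq0$, the module $L(\nu)$ is not a composition factor of $Q$. Thus $f(Q)\cap L(\nu)=0$ and $N=L(\nu)\oplus f(Q)$. This proves Theorem 1. $\blacksquare$

## 5. Proof of the standard facts

For Proposition 2(a) and (c) see [B] and [BS, §2]. For (b) see [DS], [S] and [HPS]. We include direct proofs, which follow familiar lines.

Let $\mathfrak p\subset\mathfrak g$ be the subalgebra of block upper triangular matrices. The Kac module $K(\lambda)$ is induced from $\mathfrak p$, starting from the simple $\mathfrak g_{\bar0}$-module of highest weight $\lambda$. It is a highest weight module with head $L(\lambda)$, and its endomorphisms are scalars. Put $|\lambda|=\lambda_1+\dots+\lambda_m$. By the PBW theorem, all other composition factors $L(\kappa)$ of $K(\lambda)$ satisfy $|\kappa|<|\lambda|$.

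### 5.1. Proof of (a)

The Casimir element $C=\sum\sigma_se_{rs}e_{sr}$ acts on $V$ and $V^*$ by $m-n$. So it acts on $M\otimes V$ and $M\otimes V^*$ as $C\otimes1+2\Omega+m-n$.

Suppose $C$ has the single eigenvalue $\gamma$ on $M$. Then $F_iM$ and $E_iM$ are the generalized eigenspaces of $C$ for $\gamma+(2i+m-n)$ and $\gamma-(2i+m-n)$, respectively. Tensoring with $V$ and with $V^*$ are exact and biadjoint, so the same holds for $F_i$ and $E_i$.

By the tensor identity and Pieri's rule, $K(\lambda)\otimes V$ is filtered by the Kac modules whose weights are dominant and arise by adding $1$ to one entry of $\lambda$. Each occurs once. For $V^*$, subtract $1$ instead. Evaluating $C$ on a highest weight vector gives
$$\sum_{a\in A}\phi(a)-\sum_{b\in B}\phi(b)+\text{const},\qquad \phi(y)=y^2+(m-n-1)y,$$
where the constant depends only on $m,n$. Since $\phi(i+1)-\phi(i)=2i+m-n$, we obtain the following rule.

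> **(K)** $F_iK(\lambda)$ is filtered by Kac modules, one for each of the following operations that is possible: replace $i$ by $i+1$ in $A$; replace $i+1$ by $i$ in $B$. The same holds for $E_i$ with the reverse operations.

Let $D$ be one of the commutators in (a), acting on the Grothendieck group. By (K), $D$ kills the classes of Kac modules. Modulo these classes, $[L(\lambda)]$ is a combination of classes $[L(\kappa)]$ with $|\kappa|<|\lambda|$. By iteration we can achieve $|\kappa|<-N$ for any given $N$. Since $D$ raises $|\cdot|$ by at most two, $D[L(\lambda)]$ involves only weights with $|\kappa|<2-N$. As $N$ is arbitrary, $D=0$. $\square$

### 5.2. Central characters

Let $v_1,\dots,v_{m+n}$ be the standard basis of $V$. For an endomorphism $\psi$ of $M\otimes V$, write $\psi(w\otimes v_r)=\sum_s\psi_{sr}(w)\otimes v_s$. Its partial supertrace is $\operatorname{str}_V\psi=\sum_r\sigma_r\psi_{rr}$. For an indeterminate $u$ put
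$$z_M(u)=1+\operatorname{str}_V\,(u-\Omega)^{-1}.$$
This is a rational function with values in $\operatorname{End}_{\mathfrak g}(M)$, and it is natural in $M$. The next lemma is the well-known super version of the Perelomov–Popov formula [PP].

**Lemma 4.** *On $K(\lambda)$, and hence on all its subquotients, $z(u)$ is the scalar*
$$\chi_\lambda(u)=\frac{f_\lambda(u+1)}{f_\lambda(u)},\qquad\text{where}\quad f_\lambda(u)=\frac{\prod_{a\in A}(u-a)}{\prod_{b\in B}(u-b)}.$$

*Proof.* Let $w$ be a highest weight vector. A parity shift does not affect $z$, so assume $w$ is even. Put $R=(u-\Omega)^{-1}$ and fix $r$. For weight reasons,
$$R(w\otimes v_r)=h_r\,w\otimes v_r+\sum_{s<r}w_s\otimes v_s$$
with a scalar function $h_r$.

For $s<r$ apply $e_{sr}$, which commutes with $R$, and compare $v_s$-components. This gives $e_{sr}w_s=(h_s-h_r)w$. Now apply $u-\Omega$ instead, and compare $v_r$-components:
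$$w=(u-\sigma_r\lambda_r)h_rw-\sum_{s<r}\sigma_se_{sr}w_s.$$

Put $P_r=1+\sum_{s\le r}\sigma_sh_s$ and $\theta_r=\sigma_r\lambda_r-\sum_{s<r}\sigma_s$. The two equations give $(u-\theta_r)h_r=P_{r-1}$, so
$$P_r=P_{r-1}\,\frac{u-\theta_r+\sigma_r}{u-\theta_r}.$$
For $r\le m$ the numbers $\theta_r$ run through $A$. For $r>m$ the numbers $\theta_r+1$ run through $B$. Finally, $z(u)w=P_{m+n}w$. $\square$

The zeros of $f_\lambda$ are the vertices labelled $\times$, and its poles are those labelled $\circ$. A periodic rational function is constant, so $\chi_\lambda$ determines the core of $\lambda$, whatever its size. In particular, all composition factors of $K(\lambda)$ have the same core.

### 5.3. Proof of (b)

Let $W$ be $V$ or $V^*$. Write $W=W'\oplus W''$, where $W''$ is spanned by the basis vectors with indices $m$ and $m+1$. Then $W'$ lies in degree zero and is killed by $x$, while $W''$ is acyclic.

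By the Künneth formula, the inclusion of $M\otimes W'$ and the projection onto it induce mutually inverse graded $\mathfrak g'$-isomorphisms
$$DS(M)\otimes W'\cong DS(M\otimes W).$$
The composite of the inclusion, $\Omega$ and the projection is the operator $\Omega'$ of $\mathfrak g'$. So $DS(\Omega)=\Omega'$. Taking generalized eigenspaces shows that $H^\ell$ commutes with $E_i$ and $F_i$.

Again by the Künneth formula, $DS$ is symmetric monoidal, so it preserves partial supertraces. Thus $DS(z_M(u))=z_{DS(M)}(u)$. If $L(\mu)$ occurs in $H^\ell(L(\lambda))$, then $\chi_\mu=\chi_\lambda$, and the cores agree. $\square$

### 5.4. Proof of (c)

By induction we may assume that $t$ is a single move, at the vertices $i,i+1$. Let $\kappa$ have the same size and core as $\lambda$. By (K) there are three cases.

* If $t\kappa$ is defined, then $TK(\kappa)=K(\kappa')$ with $\kappa'=t\kappa$.
* If $t$ is a contraction and $\kappa$ has ${\wedge}{\vee}$ at $i,i+1$, let $\kappa^-$ have ${\vee}{\wedge}$ there instead. Then $TK(\kappa)=K(\kappa')$ with $\kappa'=t\kappa^-$. Note that $|\kappa^-|=|\kappa|-1$.
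* If $t$ is a contraction and $\kappa$ has ${\vee}{\vee}$ or ${\wedge}{\wedge}$ there, then $TK(\kappa)=0$, so $TL(\kappa)=0$.

*In the first two cases, $TL(\kappa)$ is $L(\kappa')$ or zero.* Consider the duality given by the dual module twisted by the negative supertranspose. It preserves characters, and hence simple modules and composition factors. It also preserves tensor products. So $L(\kappa)\otimes W$ is self-dual for $W=V,V^*$, and so are its generalized $C$-eigenspaces. Thus $TL(\kappa)$ is a self-dual quotient of $K(\kappa')$. If it is nonzero, its head and socle are both $L(\kappa')$. This factor occurs only once, so $TL(\kappa)$ is simple.

*Suppose $t\lambda$ is defined.* Then $L(t\lambda)$ occurs in $TK(\lambda)$, so it equals $TL(\kappa)$ for some composition factor $L(\kappa)$ of $K(\lambda)$. From $\kappa'=t\lambda$ we get $\kappa=\lambda$ or $\kappa^-=\lambda$. The latter contradicts $|\kappa|\le|\lambda|$. Hence $TL(\lambda)\cong L(t\lambda)$.

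*Finally, suppose $t$ is a contraction and $\lambda$ has ${\wedge}{\vee}$ at $i,i+1$.* Let $\eta$ have ${\times}{\circ}$ there instead. Since the even part of $V$ is $\mathfrak p$-stable, the filtration in (K) takes the form
$$0\to K(\lambda)\to F_iK(\eta)\to K(\lambda^-)\to0.$$
By Lemma 4, $\chi_\eta(u)$ has a double pole at $u=i$. So the nilpotent endomorphism $\Omega-i$ of $F_iK(\eta)$ is nonzero.

This endomorphism preserves $K(\lambda)$, because $\lambda$ is not a weight of $K(\lambda^-)$. It induces zero on both Kac modules, because their endomorphisms are scalars. It therefore gives a nonzero map $K(\lambda^-)\to K(\lambda)$. Hence $L(\lambda^-)$ is a composition factor of $K(\lambda)$.

Now $L(\lambda')$ occurs only once in $TK(\lambda)=K(\lambda')$, and $TL(\lambda^-)\cong L(\lambda')$ already accounts for it. So $TL(\lambda)=0$. $\square$

## References

[B] J. Brundan, *Kazhdan–Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$*, J. Amer. Math. Soc. 16 (2003), 185–231.

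[BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup*, J. Eur. Math. Soc. 14 (2012), 373–419; arXiv:0907.2543.

[DS] M. Duflo, V. Serganova, *On associated variety for Lie superalgebras*, arXiv:math/0507198.

[ES] I. Entova-Aizenbud, V. Serganova, *Duflo–Serganova functor and superdimension formula for the periplectic Lie superalgebra*, arXiv:1910.02294.

[G] M. Gorelik, *On modified extension graphs of a fixed atypicality*, arXiv:2204.02759.

[GH] M. Gorelik, Th. Heidersdorf, *Semisimplicity of the DS functor for the orthosymplectic Lie superalgebra*, Adv. Math. 394 (2022), 108012; arXiv:2010.14975.

[GHSS] M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, *The Duflo–Serganova functor, vingt ans après*, arXiv:2203.00529.

[HPS] C. Hoyt, I. Penkov, V. Serganova, *Integrable $\mathfrak{sl}(\infty)$-modules and category $\mathcal O$ for $\mathfrak{gl}(m|n)$*, arXiv:1712.00664.

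[HW] Th. Heidersdorf, R. Weissauer, *Cohomological tensor functors on representations of the general linear supergroup*, arXiv:1406.0321.

[PP] A. M. Perelomov, V. S. Popov, *Casimir operators for semisimple Lie groups*, Math. USSR Izv. 2 (1968).

[S] V. Serganova, *On the superdimension of an irreducible representation of a basic classical Lie superalgebra*, in: Supersymmetry in Mathematics and Physics, Lecture Notes in Math. 2027, Springer, 2011.
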